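\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Ztor}{Z_{\mathrm{tor}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ax}[1]{\textup{(#1)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
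\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2}\par\nopagebreak\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal mass and deformations of stability conditions in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bridgeland stability conditions, semistable reduction, Harder--Narasimhan structures, mass}

\begin{abstract}
We give a short proof of the theorem of Bayer, Lahoz, Macr\`i, Nuer, Perry, and Stellari that stability conditions over a base form a complex manifold, in its original generality.
Over a complete discrete valuation ring, models of minimal mass lift every stability condition from the special fiber to the generic fiber, without increasing distances.
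By Bridgeland's uniqueness lemma, stability conditions on the two fibers that are compatible remain so when the central charge moves.
The argument uses no moduli stacks, Quot spaces, or Artin approximation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By Bridgeland's deformation theorem \cite{Bri07}, a stability condition follows a small variation of its central charge in exactly one way.
Bayer, Lahoz, Macr\`i, Nuer, Perry, and Stellari \cite{BLM} defined stability conditions for a family of varieties, and their first main theorem extends Bridgeland's to that setting.
It is one of the foundations of recent work on projective families \cite{LLL}.
The purpose of this paper is to prove it by a short and direct argument.

\subsection*{The deformation theorem}

Let $X\to S$ be a flat projective morphism and $\cD\subset\Db(X)$ an $S$-linear semiorthogonal component.
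Objects on the fibers have classes $v(E)$ in a fixed lattice $\Lambda$, and these are locally constant in families.
The precise hypotheses, which are those of \cite{BLM}, and the terms used below are recalled in Section~\ref{sec:setup}.

A \emph{fiberwise collection} $\us=(\sigma_s)_{s\in S}$ consists of a stability condition $\sigma_s=(Z,\cP_s)$ on $\cD_s$ for every point $s\in S$, all with the same central charge $Z\colon\Lambda\to\C$.

\begin{Def}[{\cite[Definitions~20.5 and~21.15]{BLM}}]\label{def:main}
A fiberwise collection is a \emph{stability condition on $\cD$ over $S$} if the following hold.
\begin{enumerate}
\item[\ax{Open}] For every $T\to S$ and every $T$-perfect complex $E$ on $X_T$, the points $t$ at which $E_t$ lies in $\cD_t$ and is geometrically stable form an open set.
\item[\ax{HN}] For every Dedekind scheme $C$ essentially of finite type over $S$, there is a Harder--Narasimhan (HN) structure on $\cD_C$ inducing $\sigma_c$ for all $c\in C$.
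\item[\ax{Supp}] All $\sigma_s$ satisfy the support property for the same quadratic form $Q$ on $\Lambda_\R$.
\item[\ax{Bdd}] For each class and phase, there is a family of geometrically stable objects of that class and phase, over a scheme of finite type over $S$, in which all such objects over algebraically closed fields occur.
\end{enumerate}
\end{Def}

We give the set $\Stab_\Lambda(\cD/S)$ of these the topology defined by the distance between central charges together with $d(\us,\ut):=\sup_s d(\sigma_s,\tau_s)$, where $d$ is Bridgeland's distance between slicings.

\begin{Thm}[{\cite[Theorems~1.2 and~22.2]{BLM}}]\label{thm:main}
The map $\cZ\colon\Stab_\Lambda(\cD/S)\to\Hom(\Lambda,\C)$, $\us\mapsto Z$, is a local homeomorphism, and so makes $\Stab_\Lambda(\cD/S)$ a complex manifold.

Moreover, let $\us$ satisfy \ax{Supp} for $Q$.
Let $\Omega_Q$ be the set of central charges with $Q$-negative definite kernel, and $P_Z$ its connected component containing $Z$.
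Then $\cZ$ restricts to a covering $U\to P_Z$ on an open neighborhood $U$ of $\us$.
\end{Thm}

One point in the statement needs care.
Our topology is that of uniform convergence in $s$, whereas \cite[Definition~22.1]{BLM} prescribes pointwise convergence.
The two coincide whenever the pointwise topology is that of a manifold (Proposition~\ref{prop:topology}).
Thus Theorem~\ref{thm:main} gives the printed statement in every case where it is true.
Example~\ref{ex:kummer} explains why the uniform topology is needed in general.

\subsection*{Strategy of the proof: generization and mass}

We replace \ax{Open}, \ax{HN}, and \ax{Bdd} by two conditions that are easy to deform.
Write $m(E)$ for the mass of $E$, and $\phi^+(E)$, $\phi^-(E)$ for its largest and smallest phase.

\begin{Thm}\label{thm:criterion}
A fiberwise collection satisfying \ax{Supp} is a stability condition over $S$ if and only if the following hold.
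\begin{enumerate}
\item[\ax{Gen}] For every family $E$ over a scheme $T$ of finite type over $S$ and every $\phi\in\R$, the set $\{t\in T: E_t\in\cP_t(\phi)\}$ is stable under generization.
\item[\ax{Mass}] A collection of nonzero objects on geometric fibers is bounded if and only if the functions $m$, $\phi^+$, and $\phi^-$ are bounded on it.
\end{enumerate}
\end{Thm}

A small deformation changes masses by a bounded factor and phases by a bounded amount, so it preserves \ax{Mass}.
For \ax{Gen}, let $R$ be a complete discrete valuation ring (DVR) with residue field $k$ and fraction field $K$.
We show that every stability condition $\sigma$ on $\cD_k$ has a lift $\sigma^\natural$ to $\cD_K$, whose semistable objects are those with semistable reduction, and that lifting does not increase distances.
Condition \ax{Gen} says that $\sigma_K=\sigma_k^\natural$ for all $R$.
If $\ut$ is close to $\us$, then $\tau_K$ and $\tau_k^\natural$ are both close to $\sigma_K$ and have the same central charge.
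Hence they are equal.

The lift is obtained by choosing a model over $R$ whose special fiber has least mass.
The same models give semistable reduction, which is the main ingredient of Theorem~\ref{thm:criterion}.

\subsection*{Relation with existing works}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{BLM}.
Following \cite{Bay19}, it reduces to deformations that fix the hearts.
It obtains openness from Quot spaces, which are constructed using Lieblich's algebraic stack and shown to be of finite type and universally closed.
It obtains HN structures from a version of Langton's theorem that uses these Quot spaces, and from a torsion theory constructed by Artin approximation \cite[Sections~8--11, 15--18, 20--21]{BLM}.
None of this enters here.
We take from \cite{BLM} only what is needed to make sense of Definition~\ref{def:main}: base change of $\cD$ and $v$, and of a stability condition along a field extension.
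For the necessity of \ax{Gen} and \ax{Mass} we adapt, and give in full, arguments from \cite[Lemmas~9.8, 20.4, and~20.9]{BLM}.

Elementary modifications are due to Langton \cite{Lan75}, and semistable reduction for complexes goes back to Abramovich and Polishchuk \cite{AP06}.
The idea of regarding a model over a valuation ring as a metric, and of minimizing its mass to obtain stability on the generic fiber, belongs to the program of Haiden, Katzarkov, Kontsevich, and Pandit; see \cite{HKKP}.
Li, Macr\`i, Perry, Stellari, and Zhao have also announced results on deforming stability conditions away from a special fiber.
We therefore claim no novelty for the idea of lifting.
Our contribution is to combine it with Bridgeland's uniqueness lemma, and to deduce Theorems~\ref{thm:criterion} and~\ref{thm:main}.

The triangle inequality for the mass is due to Ikeda \cite{Ike21}, with the proof completed in \cite{HLR26}; a strict form appears in \cite[Proposition~2.13]{HKKP}.
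We reprove what we need by Cauchy's formula for the length of a curve, averaging projected masses of the kind used in \cite{Pol26}.
Stability conditions on objects supported on a fiber, which occur in Section~\ref{subsec:HN}, were studied by Toda \cite{Tod09} and, in greater generality, by Fushimi \cite{Fus26}.
Over a point, invariance of openness and boundedness under deformation goes back to \cite{Tod08,PT19}.
Condition \ax{Mass} is close in spirit to the mass-Hom bound of Halpern-Leistner and Robotis \cite{HLR25} for smooth and proper categories.

\subsection*{Structure of the paper}

Section~\ref{sec:setup} collects definitions and standard facts.
Section~\ref{sec:lifting} constructs the lift $\sigma^\natural$.
Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and Theorem~\ref{thm:main} in Section~\ref{sec:deform}.

\section{Setup, notation, and standard facts}\label{sec:setup}

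\subsection*{Setup}
The scheme $S$ is nonempty, noetherian, Nagata, and quasi-projective over a noetherian affine scheme.
The morphism $g\colon X\to S$ is flat and projective, and $X$ has finite Krull dimension.
The category $\cD\subset\Db(X)$ is an $S$-linear strong semiorthogonal component of finite cohomological amplitude.
For $T\to S$ with $T$ quasi-compact with affine diagonal, base change gives a semiorthogonal decomposition of $\Db(X_T)$ with a component $\cD_T$, whose projection functors commute with pullback and pushforward \cite{Kuz11}, \cite[Theorem~3.17]{BLM}.

We fix a free abelian group $\Lambda$ of finite rank, a norm on $\Lambda_\R$, and a homomorphism $v$ from the relative numerical Grothendieck group of $\cD$ to $\Lambda$ \cite[Definition~21.1]{BLM}.
Thus for every field $\ell$ over $S$ we have a numerical homomorphism $v\colon K(\cD_\ell)\to\Lambda$.
It is invariant under field extension, is locally constant in families, and is multiplied by the degree under pushforward along a finite extension.

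Functors are derived, and $\fib(f):=\cone(f)[-1]$.
A Dedekind scheme is integral, noetherian, regular, and one-dimensional, with affine diagonal.
Its function field is denoted by $K$, and $i_p$ or $i$ is the inclusion of the fiber over a closed point $p$.
For a DVR $R$ we write $k$ for the residue field and $\varpi$ for a uniformizer.

\subsection*{Families}
A \emph{family} over $T$ is a $T$-perfect complex $E$ on $X_T$ with $E_t\in\cD_t$ for all $t$.
A collection of objects $E\in\cD_\ell$, for varying algebraically closed fields $\ell$ over $S$, is \emph{bounded} if there is a family $\cF$ over a scheme $Y$ of finite type over $S$ such that each $E$ is the pullback of $\cF$ along an $S$-morphism $\Spec\ell\to Y$.
We use three standard facts.

\begin{enumerate}
\item[\ax{F1}] Relatively perfect complexes and their morphisms descend along cofiltered limits of affine schemes \cite[Proposition~2.2.1]{Lie06}, \cite[Tag~0DI8]{Stacks}.
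The condition $E_t\in\cD_t$ is open: for noetherian $T$, it fails exactly on the image of the supports of the other components of $E$.
So families locally come from schemes of finite type over $S$, and objects over a field can be spread out to families.

\item[\ax{F2}] For families $E,F$ over a noetherian affine scheme $T$, there is a perfect complex $N$ on $T$ with $\Hom(E_{T'},F_{T'})=H^0(N_{T'})$ for all affine $T'\to T$.
Indeed, take $N=\RG(P^\vee\otimes F)$, where $P$ is perfect and $P\to E$ has cone in sufficiently negative degrees.
In particular, $\Hom(E_t,F_t)\neq0$ is a closed condition.

\item[\ax{F3}] Over a Dedekind scheme $C$, every object of $\cD_C$ is a family.
Every object of $\cD_K$ extends to $\cD_C$, and every map $E_K\to F_K$ extends to $E(-\Delta)\to F$ for some effective divisor $\Delta$ on $C$.
A \emph{torsion} object, meaning one with $E_K=0$, is an iterated extension of objects $i_{p*}A$ with $A\in\cD_p$.
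(These statements follow from those for $\Db(X_C)$ by projecting.)
Finally, $i^!\cong i^*[-1]$, and the counit of adjunction fits into the Koszul triangle $A[1]\to i^*i_*A\to A$.
\end{enumerate}

For a DVR $R$ and $E,F\in\cD_R$, the module $\Hom(E,F)$ is finitely generated by \ax{F2}, and there is an exact sequence
\begin{equation}\label{eq:uct}
0\to\Hom(E,F)/\varpi\to\Hom(E_k,F_k)\to\Hom(E,F[1])\xrightarrow{\ \varpi\ }\Hom(E,F[1]).
\end{equation}
By Nakayama's lemma,
\begin{equation}\label{eq:nak}
\Hom(E_k,F_k)=0\ \Longrightarrow\ \Hom(E,F)=0\ \Longrightarrow\ \Hom(E_K,F_K)=0.
\end{equation}

\subsection*{Stability conditions}
A pre-stability condition $\sigma=(Z,\cP)$ consists of a slicing $\cP$ and a homomorphism $Z\colon\Lambda\to\C$ with $Z(E):=Z(v(E))\in\R_{>0}e^{\ii\pi\phi}$ for $0\neq E\in\cP(\phi)$.
It is \emph{supported by $Q$} if $Z\in\Omega_Q$ and $Q(v(E))\geqslant0$ for all semistable $E$.
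It is a \emph{stability condition} if it is supported by some $Q$.
Given $Q$, let $\rho(Z)$ be the largest number in $[0,1]$ such that
\[
\rho(Z)\norm{x}\leqslant\abs{Z(x)}\quad\text{whenever }Q(x)\geqslant0.
\]
The function $\rho$ is continuous, and $\Omega_Q=\{\rho>0\}$.

The \emph{mass} of an object with HN factors $A_j$ is $m(E)=\sum_j\abs{Z(A_j)}$.
For a stability condition, only finitely many classes of semistable objects have $\abs{Z}$ below a given bound.
Hence finite sums of masses take only finitely many values below a given bound, and each abelian category $\cP(\phi)$ has finite length.

The distance $d(\sigma,\sigma')$ is the supremum of $\abs{\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)}$ over nonzero $E$.
The inequality $d(\sigma,\sigma')\leqslant\epsilon$ holds if and only if $\cP'(\phi)\subset\cP([\phi-\epsilon,\phi+\epsilon])$ for all $\phi$ \cite[Lemma~6.1]{Bri07}.
It is also equivalent to the inclusions $\cP(>\phi+\epsilon)\subset\cP'(>\phi)$ and $\cP'(>\phi+\epsilon)\subset\cP(>\phi)$ for all $\phi$.
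We use the absolute deformation theorem in the following form.

\begin{Thm}[{\cite[Lemma~6.4, Theorem~7.1]{Bri07}, \cite[Proposition~A.5]{BMS16}}]\label{thm:bridgeland}
\mbox{}
\begin{enumerate}[{\rm(1)}]
\item Two pre-stability conditions with the same central charge and at distance less than $1$ are equal.
\item Let $\sigma=(Z,\cP)$ be supported by $Q$, let $0<\epsilon<\frac1{10}$, and let $\norm{W-Z}<\rho(Z)\sin\pi\epsilon$.
Then there is a stability condition $\tau$ with central charge $W$, supported by $Q$, such that $d(\sigma,\tau)\leqslant\epsilon$.
\end{enumerate}
\end{Thm}

\subsection*{Field extensions}
Definition~\ref{def:main} refers to the stability condition $\sigma_\ell=(Z,\cP_\ell)$ obtained from $\sigma_s$ by a field extension $\kappa(s)\subset\ell$ \cite[Theorem~12.17]{BLM}.
By construction, $\cP_\ell(>\phi)$ consists of the objects of $\cD_\ell$ that lie in the closure, under extensions and colimits in $\Dqc(X_\ell)$, of the pullback of $\cP_s(>\phi)$.
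An object is \emph{geometrically stable} if it becomes stable over the algebraic closure.

\begin{Lem}\label{lem:fields}
We have $d(\sigma_\ell,\tau_\ell)\leqslant d(\sigma_s,\tau_s)$.
Pullback along $\ell\subset\ell'$ sends $\cP_\ell(\phi)$ into $\cP_{\ell'}(\phi)$.
\end{Lem}

\begin{proof}
The construction respects inclusions between categories of the form $\cP(>\phi)$, which gives the first claim.
It also shows that pullback preserves $\cP(>\phi)$, and that $F\in\cP_\ell(\leqslant\phi)$ if and only if $\Hom(G_\ell,F)=0$ for all $G\in\cP_s(>\phi)$.
This last condition is preserved by flat base change.
\end{proof}

In particular, field extensions preserve HN filtrations, $m$, and $\phi^\pm$, and an object is semistable or stable as soon as its pullback is.
We use this without further mention.

\subsection*{HN structures}
An \emph{HN structure} over a Dedekind scheme $C$ \cite[Definition~13.3]{BLM} consists of a slicing $\cP_C$ of $\cD_C$ and complex-valued homomorphisms $Z_K$ and $\Ztor$ on the Grothendieck groups of $\cD_K$ and of the torsion objects.
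The requirements are these.
\begin{itemize}
\item For each open $U\subset C$, restriction sends $\cP_C$ into a slicing of $\cD_U$.
\item For $E\in\cD_C$ and $\Delta\subset C$ a closed subscheme of finite length $n$, we have $\Ztor(E\otimes g^*\cO_\Delta)=nZ_K(E_K)$.
\item For $0\neq E\in\cP_C(\phi)$, the ray $\R_{>0}e^{\ii\pi\phi}$ contains $Z_K(E_K)$ if $E_K\neq0$, and $\Ztor(E)$ otherwise.
\end{itemize}
It \emph{induces} the $\sigma_c$ if $Z_K$ and all $\Ztor\circ i_{p*}$ equal $Z\circ v$, and if $\cP_C(\phi)_K\subset\cP_K(\phi)$ and $i_{p*}\cP_p(\phi)\subset\cP_C(\phi)$ for all $\phi$ and $p$.

\section{Models of minimal mass}\label{sec:lifting}

In this section a stability condition is given on one closed fiber only.
Our goal is the following result.

\begin{Thm}\label{thm:lift}
Let $R$ be a complete DVR over $S$.
For a stability condition $\sigma=(Z,\cP)$ on $\cD_k$, set
\[
\cP^\natural(\phi):=\{E_K: E\in\cD_R,\ E_k\in\cP(\phi)\}.
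\]
Then $\sigma^\natural=(Z,\cP^\natural)$ is a pre-stability condition on $\cD_K$.
For two stability conditions $\sigma,\tau$ on $\cD_k$, we have $d(\sigma^\natural,\tau^\natural)\leqslant d(\sigma,\tau)$.
\end{Thm}

For later use, we state the main step over any Dedekind scheme $C$ over $S$.
Fix a closed point $p\in C$ and a stability condition on $\cD_p$.
Call $E\in\cD_C$ \emph{minimal at $p$} if $m(E_p)\leqslant m(E'_p)$ for all $E'\in\cD_C$ isomorphic to $E$ over $C\setminus\{p\}$.
Since masses are discrete, every object agrees over $C\setminus\{p\}$ with one that is minimal at $p$.

\begin{Prop}\label{prop:minimal}
Let $E$ be minimal at $p$, and let $R$ be the completed local ring at $p$.
Then the HN filtration of $E_p$ is the special fiber of a filtration $0=L_0\to L_1\to\dots\to L_r=E_R$ in $\cD_R$.
\end{Prop}

The proof uses two lemmas.

\begin{Lem}\label{lem:mass}
For a pre-stability condition and an exact triangle $A\to E\to B\xrightarrow{\delta}A[1]$, we have $m(E)\leqslant m(A)+m(B)$.
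The inequality is strict if $\delta\neq0$ and $\phi^+(A)<\phi^-(B)$.
\end{Lem}

\begin{proof}
For $\theta\in\R$, let $H^j_\theta$ denote cohomology for the heart $\cP((\theta,\theta+1])$.
On this heart, $r_\theta:=\Im(e^{-\ii\pi\theta}Z)$ is additive and nonnegative, and it vanishes only on $\cP(\theta+1)$.
If $E$ has HN factors $A_n$ of phase $\phi_n$, then
\[
m_\theta(E):=\sum_jr_\theta(H^j_\theta E)=\sum_n\abs{Z(A_n)}\,\abs{\sin\pi(\phi_n-\theta)}.
\]
This function of $\theta$ is continuous and $1$-periodic, and $m(E)=\frac\pi2\int_0^1m_\theta(E)\,d\theta$.
The long exact cohomology sequence gives
\[
m_\theta(A)+m_\theta(B)-m_\theta(E)=2\sum_jr_\theta\bigl(\im H^j_\theta(\delta)\bigr)\geqslant0,
\]
and the first claim follows by integration.

For the second, take $\phi^+(A)<\theta<\phi^-(B)$.
Then $B$ lies in degrees $\leqslant0$ and $A[1]$ in degrees $\geqslant0$, so $H^0_\theta(\delta)\neq0$.
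Its image is a nonzero subobject of $H^0_\theta(A[1])\in\cP((\theta,\theta+1))$, and so has $r_\theta>0$.
\end{proof}

The second lemma is a form of Grothendieck's existence theorem.

\begin{Lem}\label{lem:limit}
Let $R$ be a complete DVR over $S$, let $E^0\leftarrow E^1\leftarrow\cdots$ be a tower in $\cD_R$, and let $F\in\cD_k$.
Suppose that on the special fiber the transition maps factor as
\[
E^{n+1}_k\xrightarrow{\ b_n\ }F\xrightarrow{\ a_n\ }E^n_k,\qquad\text{with }b_n\circ a_{n+1}=\mathrm{id}_F.
\]
Then $a_0$ is the special fiber of a morphism $L\to E^0$ in $\cD_R$.
\end{Lem}

\begin{proof}
Embed $X_R$ in $\mathbb{P}^N_R$, and let $L$ be the homotopy limit of the tower in $\Dqc(X_R)$.
For $P=\cO(j)[r]$, the functor $h(M)=\Hom(P_k,M_k)$ on $\Dqc(X_R)$ is represented by $\fib(\varpi\colon P\to P)$, so the Milnor sequence computes $h(L)$.
By hypothesis, the tower $h(E^n)$ is pro-isomorphic to the constant tower $\Hom(P_k,F)$.
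Hence all $\lim^1$ terms vanish, and the composite $L_k\to E^1_k\xrightarrow{b_0}F$ induces a bijection on $\Hom(P_k,-)$.
The objects $P_k$ generate $\Dqc(X_k)$, so this composite is an isomorphism.
It identifies $L_k\to E^0_k$ with $a_0$.

It remains to show $L\in\cD_R$.
The complex $\RG(L(j))$ is a homotopy limit of complexes with finitely generated cohomology over the complete ring $R$.
It is therefore derived $\varpi$-complete, and so are its cohomology modules \cite[Tag~091N]{Stacks}.
Moreover, $H^r(L(j))/\varpi$ embeds in $H^r(F(j))$.
By Nakayama's lemma for derived complete modules, $H^r(L(j))$ is finitely generated, and for fixed $j$ it vanishes for $\abs{r}\gg0$.
Beilinson's resolution of the diagonal expresses the pushforward of $L$ to $\mathbb{P}^N_R$ as an iterated extension of the objects $\RG(L(-j))\otimes_R\Omega^j(j)[j]$ for $0\leqslant j\leqslant N$.
Thus $L\in\Db(X_R)$.
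Its semiorthogonal components outside $\cD_R$ have zero special fiber, so they vanish, as $X_R$ is proper over $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
Let $0=F_0\to\dots\to F_r=E_p$ be the HN filtration.
Fix $0<j<r$, put $F=F_j$, and consider the triangle $F\xrightarrow{a_0}E_p\to G$.
Then $\phi^+(G)<\phi^-(F)$ and $m(E_p)=m(F)+m(G)$.

Let $E^1=\fib(E\to i_*G)$ be the elementary modification of $E$ along $G$.
The map $E_p\to G$ factors as $E_p\to i^*i_*G\to G$, and the fibers of these two maps are $E^1_p$ and $G[1]$.
The octahedral axiom gives a triangle
\[
G\to E^1_p\xrightarrow{\ b_0\ }F\to G[1]
\]
such that $a_0\circ b_0$ is the special fiber of $E^1\to E$.
By Lemma~\ref{lem:mass} and the minimality of $E$, this triangle splits.
So $E^1$ is again minimal, and a section $a_1\colon F\to E^1_p$ of $b_0$ has cone $G$.
Repeating the construction gives a tower whose pullback to $R$ satisfies the hypothesis of Lemma~\ref{lem:limit}.
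Thus $F_j\to E_p$ lifts to a map $L_j\to E_R$.

Put $L_0=0$ and $L_r=E_R$, and let $G_j=\cone(F_j\to E_p)$.
Since $\Hom(F_{j-1},G_j)=0$, it follows from \eqref{eq:nak} that $L_{j-1}\to E_R$ factors through $L_j$.
Since $\Hom(F_{j-1},G_j[-1])=0$, the special fiber of $L_{j-1}\to L_j$ is the given map $F_{j-1}\to F_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The categories $\cP^\natural(\phi)$ are additive and compatible with shifts, and they satisfy the required Hom vanishing by \eqref{eq:nak}.
If $E_k=0$, then $E=0$.
If $E_k$ is semistable of phase $\phi$, then $Z(E_K)=Z(E_k)\in\R_{>0}e^{\ii\pi\phi}$, and in particular $E_K\neq0$.
To find the HN filtration of an object of $\cD_K$, extend it to a minimal object of $\cD_R$ and take the generic fiber of the filtration in Proposition~\ref{prop:minimal}.
So $\sigma^\natural$ is a pre-stability condition.

Suppose that $E_k\in\cP([a,b])$.
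By \eqref{eq:nak}, the object $E_K$ admits no nonzero map from $\cP^\natural(\psi)$ for $\psi>b$, and none to $\cP^\natural(\psi)$ for $\psi<a$.
Hence $E_K\in\cP^\natural([a,b])$.
Applied to objects with $\tau$-semistable special fiber, this gives $d(\sigma^\natural,\tau^\natural)\leqslant d(\sigma,\tau)$.
\end{proof}

\section{A criterion for stability conditions over \texorpdfstring{$S$}{S}}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}, which is the combination of Propositions~\ref{prop:necessity}, \ref{prop:open}, and~\ref{prop:HN}.
We fix a fiberwise collection $\us$, and begin by restating \ax{Gen}.

\begin{Lem}\label{lem:gen}
The following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $\us$ satisfies \ax{Gen};
\item $\sigma_K=\sigma_k^\natural$ for every complete DVR over $S$;
\item for every DVR $R$ essentially of finite type over $S$ and $E\in\cD_R$, the condition $E_k\in\cP_k(\phi)$ implies $E_K\in\cP_K(\phi)$.
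\end{enumerate}
\end{Lem}

\begin{proof}
By \ax{F1}, condition (1) gives $\cP_k^\natural(\phi)\subset\cP_K(\phi)$ for all $\phi$.
An inclusion of slicings is an equality, so (2) follows.
Completing $R$ shows that (2) implies (3).
Finally, let $t'\neq t$ be a specialization of $t$ in a scheme $T$ of finite type over $S$.
Blow up the maximal ideal of the local ring of $\overline{\{t\}}$ at $t'$, normalize, and localize at a generic point of the exceptional divisor.
This gives a DVR whose two points map to $t$ and $t'$.
It is essentially of finite type because $S$ is Nagata.
So (3) implies (1).
\end{proof}

\subsection{Necessity}

\begin{Prop}\label{prop:necessity}
A stability condition $\us$ over $S$ satisfies \ax{Gen} and \ax{Mass}.
If it is supported by $Q$, then every object $E$ over every field over $S$ satisfies
\begin{equation}\label{eq:support}
\rho(Z)\norm{v(E)}\leqslant m(E).
\end{equation}
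\end{Prop}

\begin{proof}
There are four steps.

\step{1}{Condition \ax{Gen} holds.}
We check Lemma~\ref{lem:gen}(3), using the slicing $\cP_R$ given by \ax{HN}.
Since $i_*$ preserves phases and has adjoints $i^*$ and $i^*[-1]$, every $M\in\cP_R(\psi)$ has $M_k\in\cP_k([\psi,\psi+1])$.

Let $0\neq E_k\in\cP_k(\phi)$.
Let $M^+$ and $M^-$ be the first and last HN factor of $E$, of phases $\psi^+$ and $\psi^-$.
By \eqref{eq:nak}, both $\Hom(M^+_k,E_k)$ and $\Hom(E_k,M^-_k)$ are nonzero.
So $\phi-1\leqslant\psi^-\leqslant\psi^+\leqslant\phi$.

Suppose that $\psi^-=\phi-1$, and let $E'=\fib(E\to M^-)\in\cP_R(>\phi-1)$.
The triangle $E_k\to M^-_k\to E'_k[1]$ shows that $M^-_k\in\cP_k(\geqslant\phi)$, and hence $M^-_k\in\cP_k(\phi)$.
But $M^-_K\in\cP_K(\phi-1)$ has the same central charge, so $M^-_K=0$.
In all cases, therefore, $E_K\in\cP_K((\phi-1,\phi])$.
As $Z(E_K)\in\R_{>0}e^{\ii\pi\phi}$, this forces $E_K\in\cP_K(\phi)$.

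\step{2}{Inequality \eqref{eq:support} holds.}
We may assume that the field is algebraically closed and, by summing over stable factors, that $E$ is stable.
Let $s\in S$ be the underlying point, and spread $E$ out over an integral scheme of finite type over $\kappa(s)$.
By \ax{Open}, the fiber $F$ at some closed point is semistable, and $v(F)=v(E)$.
For a finite field extension, pushforward is both left and right adjoint to pullback.
So the pushforward of $F$ to $\cD_s$ admits no nonzero map from $\cP_s(>\phi(F))$ and none to $\cP_s(<\phi(F))$.
It is thus semistable, and its class is a positive multiple of $v(E)$.
Hence $Q(v(E))\geqslant0$, which gives \eqref{eq:support}.

\step{3}{For a family $E$ over a scheme $T$ of finite type over $S$, the functions $m$ and $\phi^\pm$ are bounded on the nonzero fibers.}
By noetherian induction, it suffices to prove this on a dense open subset when $T$ is integral.
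Refine the HN filtration of the geometric generic fiber to a filtration with stable factors.
Spread it out over an integral scheme $T'$, dominant and of finite type over $T$.
By \ax{Open}, after shrinking $T'$ all fibers of the factors are geometrically stable.
Their classes are constant, and so are their phases by \ax{Gen}.
So $m$ and $\phi^\pm$ are constant on the image of $T'$, which contains a dense open subset of $T$.

\step{4}{For every $M$, the objects on geometric fibers with $m\leqslant M$ and $\abs{\phi^\pm}\leqslant M$ form a bounded collection.}
By \eqref{eq:support}, such an object has a bounded number of stable factors, whose classes and phases range over a finite set.
By \ax{Bdd}, it is enough to show that extensions between the fibers of two families $\cF_1,\cF_2$ over schemes $Y_1,Y_2$ of finite type form a bounded collection.
Stratify $Y_1\times_SY_2$ by finitely many reduced affine schemes on which the complex $N$ of \ax{F2}, for the pair $(\cF_2,\cF_1[1])$, has locally free cohomology.
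Over the total space of $H^0(N)$ there is a tautological map $\delta\colon\cF_2\to\cF_1[1]$, and every extension occurs in one of the families $\fib(\delta)$.
\end{proof}

\subsection{Openness and boundedness}

\begin{Prop}\label{prop:open}
Assume \ax{Gen} and \ax{Mass}.
Then for every family $E$ over any $T\to S$, the set $\{t: E_t\in\cP_t(\phi)\}$ is open, and so is its subset where $E_t$ is geometrically stable.
Moreover, \ax{Open} and \ax{Bdd} hold.
\end{Prop}

\begin{proof}
Suppose first that $T$ is of finite type over $S$.
A \emph{witness} at $t\in T$ is a semistable object $F$, over a field extension $\ell$ of $\kappa(t)$, of one of three types:
\begin{enumerate}
\item[$(+)$] $\phi(F)>\phi$ and $\Hom(F,E_\ell)\neq0$;
\item[$(-)$] $\phi(F)<\phi$ and $\Hom(E_\ell,F)\neq0$;
\item[$(0)$] $\phi(F)=\phi$, $\abs{Z(F)}<\abs{Z(E_\ell)}$, and $\Hom(F,E_\ell)\neq0$.
\end{enumerate}
Being a witness is preserved and reflected by field extensions.
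Let $T_+$, $T_-$, and $T_0$ be the sets of points with a witness of the respective type, and let $T_\bullet$ be one of them.

\step{1}{The set $T_\bullet$ is stable under specialization.}
Let $F$ be a witness at $t$, and let $t'\neq t$ be a specialization.
By \ax{F1}, we may take $\ell$ finitely generated over $\kappa(t)$.
There is a DVR over $T$ with fraction field $\ell$ and closed point over $t'$ \cite[Tag~00PH]{Stacks}.
Let $R$ be its completion.
By Lemma~\ref{lem:gen}(2), the object $F_K$ extends to $F'\in\cD_R$ with $F'_k$ semistable of the same phase and class.
By \eqref{eq:nak}, $F'_k$ is a witness at $t'$ of the same type.

\step{2}{The set $T_\bullet$ is closed.}
At each $t\in T_\bullet$, choose a witness over an algebraically closed field.
For the types $(+)$ and $(-)$, take the first or last HN factor of the geometric fiber of $E$.
The chosen witnesses have bounded mass and phase: this follows from \ax{Mass} for the types $(\pm)$, and from the definition for the type $(0)$.
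By the other implication in \ax{Mass}, they all occur in one family $\cF$ over a scheme $Y$ of finite type over $S$.

Let $H\subset Y\times_ST$ be the closed subset where the relevant Hom space between the fibers of $\cF$ and $E$ is nonzero.
Each $t\in T_\bullet$ is the image of a point $h\in H$ such that $\cF_h$ is a witness.
Let $\xi$ be the generic point of an irreducible component of $H$ containing $h$.
By \ax{Gen} and local constancy of classes, $\cF_\xi$ is a witness of the same type.
As $H$ has finitely many components, $T_\bullet$ lies in the closure of finitely many of its own points.
By Step~1, it is closed.

\step{3}{Conclusion.}
The set where $E_t\in\cP_t(\phi)$ is the complement of $T_+\cup T_-$, so it is open.
By \ax{F1}, the same then holds over any base.

Suppose that $0\neq E_t\in\cP_t(\phi)$.
There is a witness of type $(0)$ over $\ell$ if and only if $E_\ell$ is not stable: a nonzero proper subobject in $\cP_\ell(\phi)$ is a witness, while a nonzero map to a simple object is surjective.
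If there is such a witness, we may assume that $\ell$ contains $\overline{\kappa(t)}$, and spread the witness out over a variety over $\overline{\kappa(t)}$.
By the previous paragraph and \ax{F2}, its fiber at a general closed point is a witness over $\overline{\kappa(t)}$.
So $E_t$ is geometrically stable if and only if it is stable over every extension, if and only if $t\notin T_0$.
Thus being geometrically stable of phase $\phi$ is invariant under field extension and is open on $T$.
By \ax{F1} it is open over any base, and taking the union over $\phi$ gives \ax{Open}.

Finally, by \ax{Mass}, the stable objects of a given class and phase on geometric fibers occur in one family over a scheme of finite type.
Restricting to the open set where the fibers are geometrically stable of this class and phase gives \ax{Bdd}.
\end{proof}

\subsection{Harder--Narasimhan structures}\label{subsec:HN}

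The next result needs no finiteness assumption on $C\to S$.

\begin{Prop}\label{prop:HN}
Assume \ax{Gen} and \ax{Mass}.
For every Dedekind scheme $C$ over $S$, there is an HN structure on $\cD_C$ inducing the $\sigma_c$.
\end{Prop}

\begin{proof}
For $E\in\cD_C$, write
\begin{align*}
E\succeq\phi&\quad\text{if }E_c\in\cP_c(\geqslant\phi)\text{ for all }c\in C,\\
E\preceq\phi&\quad\text{if }E_K\in\cP_K(\leqslant\phi)\text{ and }E_p\in\cP_p(\leqslant\phi+1)\text{ for all closed }p\in C.
\end{align*}
Both conditions are preserved by extensions and by twists with line bundles on $C$.
Let $\cP_C(\phi)$ consist of the objects satisfying both.
It contains every object whose fibers all lie in $\cP_c(\phi)$, and by the Koszul triangle it contains $i_{p*}\cP_p(\phi)$.

\step{1}{If $E\succeq\phi$, $F\preceq\psi$, and $\phi>\psi$, then $\Hom(E,F)=0$.}
Let $R=\cO_{C,p}$ and $j\leqslant0$.
The module $\Hom(E_R,F_R[j])$ is torsion, since $\Hom(E_K,F_K[j])=0$.
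It is torsion free by \eqref{eq:uct}, since $\Hom(E_p,F_p[j-1])=0$.
So the complex $g_*\mathcal{H}om(E,F)$ on $C$ has no cohomology in degrees $\leqslant0$, and the claim follows.

\step{2}{Every object of $\cP_K(\phi)$ extends to an object $E\in\cD_C$ with $E_c\in\cP_c(\phi)$ for all $c$.}
Start with any extension $E$.
By Proposition~\ref{prop:open}, the condition fails at only finitely many closed points, which we treat one at a time.
At such a point $p$, replace $E$ by an object that is minimal at $p$.
By Proposition~\ref{prop:minimal}, the HN filtration of $E_p$ lifts to the completed local ring.
By Lemma~\ref{lem:gen}(2), the generic fiber of this lift is an HN filtration with the same phases.
Since $E_K\in\cP_K(\phi)$, we get $E_p\in\cP_p(\phi)$.

\step{3}{Every torsion object has a filtration with factors $i_{p*}A$, where the objects $A$ are semistable of nonincreasing phase.}
By \ax{F3}, there is a filtration with such factors in some order, lying over a finite set of closed points.
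Among the filtrations over this set, consider those minimizing $\sum\abs{Z(A)}$, and among these choose one with the fewest pairs of factors out of order.

If some pair is out of order, then there are consecutive factors $i_{p*}A$ and $i_{q*}B$ with $\phi(A)<\phi(B)$.
Their extension class in $\Hom(i_{q*}B,i_{p*}A[1])$ is nonzero, as otherwise we could exchange them.
In particular, $p=q$.
The Koszul triangle gives an exact sequence
\[
\Hom(B,A[1])\to\Hom(i_*B,i_*A[1])\to\Hom(B,A)=0.
\]
So the extension is the pushforward of a nonsplit triangle $A\to M\to B$ in $\cD_p$.
Replacing the two factors by the pushforwards of the HN factors of $M$ lowers the sum, by Lemma~\ref{lem:mass}.
This is a contradiction.

\step{4}{Every $E\in\cD_C$ has an HN filtration for $\cP_C$.}
We use induction on the number of HN factors of $E_K$.
If $E_K=0$, group together the factors of equal phase in Step~3.
Otherwise, let $\phi=\phi^+(E_K)$.
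By Step~2 and \ax{F3}, the first step of the HN filtration of $E_K$ extends to a map $A\to E$ with $A\in\cP_C(\phi)$.
By induction, its cone $G$ has an HN filtration, which gives a triangle $G_{\geqslant\phi}\to G\to G_{<\phi}$.
The object $G_{\geqslant\phi}$ is torsion, since $G_K\in\cP_K(<\phi)$.

Let $E'=\fib(E\to G_{<\phi})$.
The triangle $A\to E'\to G_{\geqslant\phi}$ shows that $E'\succeq\phi$ and $E'_K\cong A_K$.
Extend this isomorphism to a map $E'\to A(\Delta)$, and let $N=\fib(E'\to A(\Delta))$.
Then $N$ is torsion, so its HN filtration gives a triangle $N_{>\phi}\to N\to N_{\leqslant\phi}$.
The object $M=\cone(N_{>\phi}\to E')$ fits into triangles
\[
E'\to M\to N_{>\phi}[1]\qquad\text{and}\qquad N_{\leqslant\phi}\to M\to A(\Delta).
\]
The first shows $M\succeq\phi$, and the second shows $M\preceq\phi$.
Thus $E$ has a filtration with successive factors $N_{>\phi}$, $M\in\cP_C(\phi)$, and $G_{<\phi}$.
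Refining the outer two gives an HN filtration.

\step{5}{The slicing $\cP_C$ is part of an HN structure inducing the $\sigma_c$.}
The same construction gives a slicing over each open subset of $C$, compatible with restriction.
Put $Z_K=Z\circ v$.
By d\'evissage, the torsion objects of $\Db(X_C)$ have Grothendieck group $\bigoplus_pK(\Db(X_p))$.
Projecting to $\bigoplus_pK(\cD_p)$ and applying $Z\circ v$ defines $\Ztor$.
If $\Delta$ has length $n$, then $E\otimes g^*\cO_\Delta$ is an iterated extension of $n$ objects $i_{p*}E_p$, each of central charge $Z_K(E_K)$.
Finally, let $0\neq E\in\cP_C(\phi)$.
Then $E_K\in\cP_K(\phi)$.
If $E_K=0$, then by Step~3 and the uniqueness of HN filtrations, $E$ is an iterated extension of objects of the categories $i_{p*}\cP_p(\phi)$.
In both cases the relevant central charge lies in $\R_{>0}e^{\ii\pi\phi}$.
\end{proof}

\section{The deformation theorem}\label{sec:deform}

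\subsection{Deforming fiber by fiber}

Theorem~\ref{thm:main} is a formal consequence of the following effective statement.

\begin{Prop}\label{prop:deform}
Let $\us$ be a stability condition over $S$ with central charge $Z$, supported by $Q$.
Let $0<\epsilon<\frac1{10}$ and $\norm{W-Z}<\rho(Z)\sin\pi\epsilon$.
Then there is a stability condition $\ut$ over $S$ with central charge $W$, supported by $Q$, such that $d(\us,\ut)\leqslant\epsilon$.
\end{Prop}

\begin{proof}
Theorem~\ref{thm:bridgeland}(2), applied to each fiber, gives a fiberwise collection $\ut$ supported by $Q$.
By Lemma~\ref{lem:fields}, we have $d(\sigma_\ell,\tau_\ell)\leqslant\epsilon$ for every field $\ell$ over $S$.
By Theorem~\ref{thm:criterion}, it suffices to transfer \ax{Gen} and \ax{Mass} from $\us$ to $\ut$.

For a complete DVR over $S$, we have $\sigma_K=\sigma_k^\natural$ by Lemma~\ref{lem:gen}.
Theorem~\ref{thm:lift} therefore gives
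\[
d(\tau_K,\tau_k^\natural)\leqslant d(\tau_K,\sigma_K)+d(\sigma_k^\natural,\tau_k^\natural)\leqslant2\epsilon<1.
\]
So $\tau_K=\tau_k^\natural$ by Theorem~\ref{thm:bridgeland}(1), and $\ut$ satisfies \ax{Gen}.

Now let $E\in\cD_\ell$ be semistable of phase $\phi$ for one of $\sigma_\ell$ and $\tau_\ell$.
Its phases for both lie within $\epsilon$ of $\phi$, so
\[
\cos(\pi\epsilon)\,m_\sigma(E)\leqslant\abs{Z(E)}\leqslant m_\sigma(E),\qquad
\cos(\pi\epsilon)\,m_\tau(E)\leqslant\abs{W(E)}\leqslant m_\tau(E).
\]
By \eqref{eq:support}, we also have $\abs{W(E)-Z(E)}\leqslant\sin(\pi\epsilon)\,m_\sigma(E)$.
Together these give $\frac12m_\sigma(E)\leqslant m_\tau(E)\leqslant2m_\sigma(E)$.
Applying Lemma~\ref{lem:mass} to the two HN filtrations extends these bounds to all objects.
The functions $\phi^\pm$ change by at most $\epsilon$, so $\ut$ satisfies \ax{Mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
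Let $U_Q\subset\Stab_\Lambda(\cD/S)$ be the subset of stability conditions supported by $Q$.
Every point of $\Omega_Q$ lies in an open ball $V\subset\Omega_Q$ so small that $\norm{W-Z}<\rho(Z)\sin\frac\pi{20}$ for all $Z,W\in V$.
Let $\us\in U_Q$ lie over $V$.
For each $W\in V$, Proposition~\ref{prop:deform} gives $\us^W\in U_Q$ over $W$ with $d(\us,\us^W)\leqslant\frac1{20}$.
By Theorem~\ref{thm:bridgeland}(1),
\[
V_{\us}:=\{\us^W: W\in V\}=\bigl\{\ut\in\cZ^{-1}(V): d(\us,\ut)<\tfrac12\bigr\}.
\]
So $V_{\us}$ is open, and $\cZ\colon V_{\us}\to V$ is a continuous bijection.
Its inverse is continuous, by Proposition~\ref{prop:deform} applied at each $\us^W$ with $\epsilon$ arbitrarily small.
If $V_{\us}$ and $V_{\us'}$ meet, then $d(\us,\us')\leqslant\frac1{10}$, and the displayed formula shows that they coincide.

Thus $U_Q$ is open, and its part over $V$ is a disjoint union of open sets, each mapped homeomorphically onto $V$.
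The sets $U_Q$ cover $\Stab_\Lambda(\cD/S)$, which is Hausdorff.
This proves the first assertion, and the second holds with $U=U_Q\cap\cZ^{-1}(P_Z)$.
\end{proof}

\subsection{The two topologies}

The \emph{pointwise topology} of \cite[Definition~22.1]{BLM} is the coarsest one for which all maps $\Stab_\Lambda(\cD/S)\to\Stab_\Lambda(\cD_s)$ are continuous.
It is coarser than the uniform topology used above.

\begin{Prop}\label{prop:topology}
If the pointwise topology is locally connected, for instance if it is that of a manifold, then it equals the uniform topology.
\end{Prop}

\begin{proof}
As $V$ shrinks, the sets $V_{\us}$ form a basis of uniform neighborhoods of $\us$.
Let $Y\subset\cZ^{-1}(V)$ be a connected neighborhood of $\us$ in the pointwise topology.
For each $s$, the maps $\ut\mapsto\tau_s$ and $\ut\mapsto\sigma_s^{\cZ(\ut)}$ from $Y$ to $\Stab_\Lambda(\cD_s)$ are continuous lifts of $\cZ$ that agree at $\us$.
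The space $\Stab_\Lambda(\cD_s)$ is Hausdorff, and its map to $\Hom(\Lambda,\C)$ is a local homeomorphism, so the two lifts agree on $Y$.
Hence $Y\subset V_{\us}$.
\end{proof}

We end with an example, not used above, in which $\cZ$ fails to be locally injective for the pointwise topology.

\begin{Ex}\label{ex:kummer}
Let $E_\lambda$ be the Legendre family over $S=\mathbb{A}^1_\C\setminus\{0,1\}$, let $E'$ be a fixed elliptic curve, and let $X\to S$ be the family of Kummer surfaces of $E_\lambda\times E'$.
By \cite[Theorem~1.3]{BLM}, there is a stability condition $\us$ on $\Db(X)$ over $S$, with $v$ given by the Hilbert polynomial.

For infinitely many closed points $p$, there is an isogeny $E_p\to E'$, and its graph gives a smooth rational curve $\Gamma_p\subset X_p$.
The Legendre family has nowhere vanishing Kodaira--Spencer class, so the class of $\Gamma_p$ does not stay of type $(1,1)$ to first order.
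Hence $\Gamma_p$ has normal bundle $\cO(-1)^{\oplus2}$ in $X$.
The spherical twist $\Phi_p$ in $\cO_{\Gamma_p}$ is an $S$-linear autoequivalence of $\Db(X)$.
It is the identity away from $p$, and on $X_p$ it is the square of a spherical twist \cite[Propositions~2.7 and~2.9]{HT06}.
This square preserves numerical classes and sends $\cO_{\Gamma_p}$ to $\cO_{\Gamma_p}[-2]$.

So $\Phi_p\us$ is a stability condition over $S$ with the same central charge as $\us$, and it differs from $\us$ exactly at $p$.
Every pointwise neighborhood of $\us$ contains $\Phi_p\us$ for all but finitely many of these $p$.
\end{Ex}

\end{document}
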